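\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{ques}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hQ}{\widehat{\mathbb{Q}}}
\newcommand{\LO}{\mathrm{LO}}
\newcommand{\Homeo}{\mathrm{Homeo}_{+}(S^{1})}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\bG}{\overline{G}}

\title[Universality of Dehornoy-like and isolated orderings]
{Dehornoy-like and isolated orderings with two generators are universal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every countable left-ordered group embeds, preserving the order,
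in a group whose positive cone is generated as a semigroup by two elements. The
ordering of the larger group is isolated and comes from a Dehornoy-like ordering
with Property $F$. The larger group can be chosen perfect and simple modulo its
infinite cyclic center. In particular, continuum many groups carry such
orderings, and they need not be finitely presented.
\end{abstract}
\maketitle

\section{Introduction}

A total order on a group $G$ is a \emph{left ordering} if it is invariant under
left multiplication. It is determined by its \emph{positive cone}
$P=\{g : g>1\}$, and the positive cones are exactly the subsemigroups with
$G=P\sqcup\{1\}\sqcup P^{-1}$. The left orderings form a compact space $\LO(G)$,
in which each condition $g>1$ is open. If $P$ is finitely generated as a
semigroup, then finitely many inequalities single out the ordering, so it is an
\emph{isolated} point of $\LO(G)$.

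The basic examples come from the braid groups. Dubrovina and Dubrovin \cite{dd}
obtained a finitely generated cone on $B_n$ by changing signs in the Dehornoy
ordering \cite{d1}. For $B_3$ two generators suffice, and Navas \cite{n} extended
this to central extensions of Hecke groups. Ito \cite{i1} then studied
\emph{Dehornoy-like orderings} in general. Under a hypothesis called Property $F$,
he showed that a generating set defines such an ordering exactly when its twisted
generating set generates a positive cone \cite[Theorem 1]{i1}. He constructed both
orderings, with two generators, on the groups
$G_{m,n}=\langle x,y \mid x^m=y^n\rangle$ \cite[Theorem 4]{i1}. Refining a question
of Navas, he asked whether these are the only two-generator examples
\cite[Question 2]{i1}.

Many examples have been found since. Ito \cite{i2,i3} gave amalgamation
constructions, and Dehornoy \cite{d2} used subword reversing to treat triangular
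presentations, including new ones with two generators. Isolated orderings were
constructed from actions on the circle in \cite{mr,mmrt,ma,jm}, and Su \cite{su}
recently proved that $F_n\times\Z$ has a finitely generated cone for every even
$n$. All the groups with a finitely generated cone that we know from the
literature are finitely presented, so they form a countable list.

We show that having a cone with two generators puts no restriction at all on the
left-ordered subgroups of a group, apart from countability.

\begin{thm}\label{thm:main}
Let $L$ be a countable group with a left ordering $<_L$. There are a group $G$
containing $L$ and an ordered generating set $\mS=\{s_1,s_2\}$ of $G$ with the
following properties.
\begin{enumerate}
\item $\mS$ defines a Dehornoy-like ordering $<_D$ and has Property $F$.
\item The semigroup generated by $a=s_1s_2$ and $b=s_2^{-1}$ is the positive cone
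of a left ordering $<_A$. In particular, $<_A$ is isolated.
\item Both $<_D$ and $<_A$ restrict to $<_L$ on $L$.
\item $G$ is perfect, its center is infinite cyclic, and every proper normal
subgroup of $G$ is central.
\end{enumerate}
\end{thm}

The number of generators is optimal, since only $\Z$ has a cone with one
generator.

\begin{cor}\label{cor:many}
There are continuum many pairwise non-isomorphic groups satisfying
{\rm(1)}, {\rm(2)} and {\rm(4)}. In particular, a group whose positive cone is
generated by two elements need not be finitely presented, or even recursively
presented.
\end{cor}

Theorem \ref{thm:main} may be compared with the theorem of Darbinyan and Steenbock
\cite{ds}, who embed countable left-ordered groups in finitely generated simple
left-ordered groups. There it is the group that is finitely generated, whereas
here it is the cone. We do not obtain a simple group; see Question \ref{q}.

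In Section 2 we show that, for two generators, Property $F$ is exactly the right
hypothesis in Ito's theorem: every two-generator cone on a non-cyclic group comes
from a Dehornoy-like ordering with Property $F$. Section 3 collects ping-pong
lemmas on the circle.

In Section 4 we construct $G$ as the lift to $\R$ of a group acting on the circle.
This group is generated by two topological conjugates of $\mathrm{PSL}_2(\Z)$.
Each of them is glued to an auxiliary group $K\supset L$ along a subgroup that we
enlarge infinitely many times. The gluing makes it possible to tile every interval
between points of one orbit by translates of a single interval, while small
perturbations keep the stabilizer of a point of that orbit cyclic. These two facts
give the Dehornoy-like ordering.

Several of the tools are borrowed. Section 3 is a version of Klein's combination
theorem, and adding ping-pong generators one at a time goes back to Margulis and
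Soifer \cite{ms}. Conjugating a factor of an amalgam by a generic map that commutes
with the edge group is a method used for permutation groups, for instance in
\cite{fms}. Perturbing an action along the trajectory of a word is familiar from
the study of orderings of free products \cite{r}. The first simple amalgams over
infinitely generated subgroups are due to Camm \cite{c}.

\section{Dehornoy-like orderings with two generators}

We recall the definitions of \cite{i1} in the case we need. Let
$\mS=\{s_1,s_2\}$ generate $G$. The \emph{twisted generating set} consists of
$a=s_1s_2$ and $b=s_2^{-1}$. A word is \emph{$1$-positive} if it contains $s_1$ but
not $s_1^{-1}$. Since $s_1=ab$, the elements represented by such words form the
semigroup
\[ Q=\{\,b^{m_0}ab^{m_1}\cdots ab^{m_n} : n\geq1,\ m_j\in\Z\,\}. \]
The set $\mS$ \emph{defines a Dehornoy-like ordering} if $Q\cup\{s_2^m:m>0\}$ is a
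positive cone. Equivalently, $b$ has infinite order and
\begin{equation}\label{eq:D}
G=Q\sqcup\langle b\rangle\sqcup Q^{-1}.
\end{equation}
Let $P$ be the semigroup generated by $a$ and $b$, and put $M=P\cup\{1\}$. The set
$\mS$ has \emph{Property $F$} if $a^{-1}b^{-1}a$ and $ab^{-1}a^{-1}$ lie in $P$.

\begin{prop}\label{prop:F}
If $G$ is not cyclic, the following are equivalent.
\begin{enumerate}
\item $\mS$ defines a Dehornoy-like ordering and has Property $F$.
\item $\mS$ defines a Dehornoy-like ordering, and $a^{-1}b^{-d}a$ and
$ab^{-d}a^{-1}$ lie in $P$ for some $d\geq1$.
\item $P$ is the positive cone of a left ordering in which $b<a$.
\end{enumerate}
In this case $P=Q\cup\{b^m:m>0\}$.
\end{prop}

\begin{proof}
Clearly (1) implies (2). The passage from (2) to (3) is Ito's rewriting argument.
For $m\in\Z$ and large $j$ we have
$b^ma=b^{m+dj}a(a^{-1}b^{-d}a)^j\in MaM$. Symmetrically, $ab^m\in MaM$. Writing
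$b^ma=wab^r$ with $w\in M$, we get $b^mab^l=w\cdot ab^{r+l}\in P$ for every $l$.
Hence $Q\subset P$, and $P=Q\cup\{b^m:m>0\}$ is a positive cone by \eqref{eq:D}.
Also $b<a$, because $b^{-1}a\in Q$.

Assume (3). A positive word is at least as large as its first letter, so $b$ is the
least positive element. Hence $\langle b\rangle$ is convex, and
$a\notin\langle b\rangle$ since $G$ is not cyclic. Thus
$P\setminus\langle b\rangle$ is a semigroup that contains $a$ and is stable under
multiplication by $b^{\pm1}$ on both sides. It follows that
$P\setminus\langle b\rangle=Q$, which gives \eqref{eq:D}.

If $a^{-1}b^{-1}a\notin P$, then $a^{-1}ba\in P$, so $b^ma\in aM$ for all $m\geq0$.
Then $Q=P\setminus\langle b\rangle\subset aM$. Applied to $ab^{-1}\in Q$, this
gives $b^{-1}\in M$, a contradiction. The same argument on the other side shows
that $ab^{-1}a^{-1}\in P$.
\end{proof}

\section{Ping-pong on the circle}

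We take $S^1=\R\cup\{\infty\}$, oriented as $\R$ is, with a round metric. Put
$\Gamma=\mathrm{PSL}_2(\Z)$ and $\hQ=\mathbb{Q}\cup\{\infty\}=\Gamma\infty$. The
points of $\hQ$ are called rational. All groups in this section are countable
subgroups of $\Homeo$.

\subsection{Discontinuous groups and tables}

An arc $W$ is \emph{wandering} for $K$ if $kW\cap W=\emptyset$ for all $k\neq1$ in
$K$. Let $\Omega(K)$ be the union of the open wandering arcs. The group $K$ acts
freely on $\Omega(K)$, and $\Omega(K)\subset\Omega(E)$ for $E\leq K$. We call $K$
\emph{discontinuous} if $\Omega(K)$ is dense. A finite family $\mU$ of closed arcs
in $\Omega(K)$ is \emph{independent} if the arcs $kU$, for
$(k,U)\in K\times\mU$, are pairwise disjoint.

\begin{lem}\label{lem:small}
\begin{enumerate}
\item The translates of a wandering arc form a locally finite family in
$\Omega(K)$.
\item Let $p_1,\dots,p_r\in\Omega(K)$ lie in distinct orbits, let $X$ be a finite
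set disjoint from these orbits, and let $\varepsilon>0$. Sufficiently small closed
arcs around the $p_j$ are independent, and all their translates miss $X$ and have
length less than $\varepsilon$.
\end{enumerate}
\end{lem}

\begin{proof}
The translates of a wandering arc are disjoint, so only finitely many exceed a
given length. Moreover, a wandering arc contains at most one of them. This proves
(1). For (2), start with wandering neighborhoods of the $p_j$. By (1), after
shrinking them, only finitely many translates violate one of the requirements.
Shrinking further removes these.
\end{proof}

\begin{defn}
A \emph{table} over a discontinuous group $K$ consists of an independent family
$\mU$ and a set $Y\subset\Homeo$ of \emph{letters}. Each letter $y$ has a source
$U^-(y)\in\mU$ and a target $U^+(y)\in\mU$. We allow two kinds of tables.
\begin{enumerate}
\item[(I)] $\mU=\{U_1^{\pm},\dots,U_r^{\pm}\}$ and
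$Y=\{x_1^{\pm1},\dots,x_r^{\pm1}\}$, where $x_j$ maps $S^1\setminus\inte U_j^-$
onto $U_j^+$. We put $U^{\pm}(x_j)=U_j^{\pm}$ and $U^{\pm}(x_j^{-1})=U_j^{\mp}$.
\item[(II)] $\mU=\{U\}$ and $Y=L\setminus\{1\}$, where $L$ is a group for which
$I=S^1\setminus U$ is wandering and $LI$ is dense. We put $U^{\pm}(y)=U$.
\end{enumerate}
\end{defn}

In both cases a letter $y$ maps $S^1\setminus U^-(y)$ into $\inte U^+(y)$, and the
union of these images is dense in $\bigcup\mU$. We call the arcs $kU$, for $k\in K$
and $U\in\mU$, \emph{basic}. Let $Z$ be the complement of their union and put
$D=Z\cap\Omega(K)$. By Lemma \ref{lem:small}, $D$ is open and its closure contains
the endpoints of the basic arcs.

A finite or infinite word $k_0y_1k_1y_2\cdots$, with $k_j\in K$ and $y_j\in Y$, is
\emph{reduced} if $k_jU^+(y_{j+1})\neq U^-(y_j)$ for all consecutive letters
$y_j,y_{j+1}$. The finite reduced words are the usual normal forms for the free
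product of $K$ with the free group on the $x_j$, or with $L$. The \emph{arcs of the
word} are
\[ J_n=k_0y_1\cdots y_{n-1}k_{n-1}U^+(y_n), \]
and they satisfy $J_{n+1}\subset\inte J_n$. The table is \emph{contracting} if
$\bigcap_n J_n$ is a single point for every infinite reduced word.

\begin{lem}\label{lem:klein}
Given a table over $K$, put $K'=\langle K,Y\rangle$.
\begin{enumerate}
\item A reduced word with $n\geq1$ letters maps $Z$ into its arc $J_n$. Hence $K'$
is the free product above, $D\subset\Omega(K')$, and each point of $Z$ has the
same stabilizer in $K$ and in $K'$.
\item In case {\rm(I)}, the endpoints of the basic arcs lie in $\Omega(K')$.
\item If the table is contracting, then $K'D$ is dense, so $K'$ is discontinuous.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The first assertion follows by induction on $n$. The others follow from it,
because $J_n\cap Z=\emptyset$.

(2) Let $p'$ be an endpoint of $U_j^-$ and put $p=x_jp'$. Take short open arcs
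$W,W'\subset D$ ending at $p$ and $p'$ respectively. Since $p$ and $p'$ lie in
distinct $K$-orbits, we may assume that all the $K$-translates of $W$ and $W'$ are
pairwise disjoint. By (1) the same holds for their $K'$-translates. Hence the open
arc $W\cup\{p\}\cup x_jW'$ is wandering for $K'$.

(3) Suppose that an open arc $J$ misses $K'D$. Then $J$ contains no
$K'$-translate of an endpoint of a basic arc. Also $J\not\subset Z$, since
$\Omega(K)$ is dense. So $J$ lies in a basic arc. It therefore meets an arc
$k_0y_1(S^1\setminus U^-(y_1))$, and it lies in that arc because it avoids its
endpoints. Now repeat the argument with $(k_0y_1)^{-1}J$, which is disjoint from
$U^-(y_1)$. We obtain an infinite reduced word all of whose arcs contain $J$, a
contradiction.
\end{proof}

\begin{lem}\label{lem:exist}
Let $K$ be discontinuous.
\begin{enumerate}
\item Every independent family $\{U_1^\pm,\dots,U_r^\pm\}$ belongs to a contracting
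table of kind {\rm(I)}.
\item Let $\{U\}$ be independent and let $(L,<_L)$ be a non-trivial countable
left-ordered group. There is a faithful action of $L$ giving a contracting table of
kind {\rm(II)}, with the following property. The group $L$ fixes a point
$\omega\in U$, and for $p\notin U$ we have $1<_Ll$ if and only if $p<lp$ on the line
$S^1\setminus\{\omega\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $B=\bigcup\mU$. Define a measure $\mu$ to be Lebesgue measure on $Z$, and $c_k$
times the image under $k$ of Lebesgue measure on each $kB$. Choose the $c_k$
summable, with $0<c_k\leq c_1$, and with $c_1$ so small that $2\mu(B)\leq\mu(Z)$.
Then $\mu$ is finite, has no atoms and has full support. Moreover,
$\mu(kJ)\leq\mu(J)$ for $J\subset B$ and $k\in K$.

It suffices to make each letter $y$ affine with respect to $\mu$ on
$S^1\setminus U^-(y)$. Its slope there is then at most $1/2$, so
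$\mu(J_n)\leq2^{1-n}\mu(B)$ and the table is contracting.

For (1), take $x_j$ affine on $U_j^-$ and on its complement. For (2), choose numbers
$\lambda_l>0$ with $\lambda_1=\mu(S^1\setminus U)$ and
$\sum_{l\neq1}\lambda_l=\mu(U)$. Let $I_l$ be the open arc of measure $\lambda_l$
that begins at $\mu$-distance $\sum_{l'<_Ll}\lambda_{l'}$ after a point $\omega$.
Choose $\omega$ so that $I_1=S^1\setminus U$. The arcs $I_l$ are disjoint and are
arranged in the order $<_L$. Their union has full measure, so it is dense. Let $l$
map each $I_{l'}$ affinely onto $I_{ll'}$, and extend by continuity.
\end{proof}

\subsection{Comparing two tables}

\begin{lem}\label{lem:conj}
Consider contracting tables of kind {\rm(I)} over $\Lambda$ and $E$, with arcs
$V_j^\pm$ and $U_j^\pm$ and letters $\xi_j^{\pm1}$ and $y_j^{\pm1}$ respectively.
Suppose that $\varphi\in\Homeo$ satisfies $\varphi\Lambda\varphi^{-1}=E$ and
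$\varphi(V_j^\pm)=U_j^\pm$. Then there is $\varphi'\in\Homeo$ that agrees with
$\varphi$ outside the interiors of the basic arcs of the first table, induces the
same isomorphism $\Lambda\to E$, and conjugates $\xi_j$ to $y_j$.
\end{lem}

\begin{proof}
Let $\Lambda'$ and $E'$ be the groups generated by the two tables. By
Lemma \ref{lem:klein}(1), conjugation by $\varphi$ on $\Lambda$ extends to an
isomorphism $\theta:\Lambda'\to E'$ with $\theta(\xi_j)=y_j$. Let $Z$ refer to the
first table.

Put $\varphi_0=\varphi$. Define $\varphi_{n+1}$ to be $\varphi$ on $Z$, and
$\theta(f\xi)\varphi_n(f\xi)^{-1}$ on the basic arc $fU^+(\xi)$, where
$f\in\Lambda$ and $\xi$ is a letter. By induction, $\varphi_n$ maps each basic arc
onto the same arc as $\varphi$ does, and $\varphi_n\in\Homeo$. Again by induction,
$\varphi_n(wp)=\theta(w)\varphi(p)$ whenever $p\in Z$ and $w$ is a reduced word with
at most $n$ letters.

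Thus $wp\mapsto\theta(w)\varphi(p)$ is a bijection $\Lambda'Z\to E'\varphi(Z)$
that preserves the cyclic order. Both sets are dense by Lemma \ref{lem:klein}(3).
So the bijection extends to a $\theta$-equivariant homeomorphism $\varphi'$.
\end{proof}

We say that a group $E$ \emph{separates} a set $O\subset S^1$ if
$O\subset\Omega(E)\cup E\infty$. The next two lemmas show that this property
survives the extensions that we shall make.

\begin{lem}\label{lem:fuchs}
Let $\Lambda\leq\Gamma$ be discontinuous and separate $\hQ$. A table of kind
{\rm(I)} over $\Lambda$, whose letters lie in $\Gamma$ and whose arcs have rational
endpoints, is contracting. The group $\Lambda'$ that it generates separates $\hQ$.
\end{lem}

\begin{proof}
We claim that the arcs $J_n$ of an infinite reduced word have no rational point in
common. Otherwise, move such a point to $\infty$ by an element of $\Gamma$. The
complements of the $J_n$ become a strictly increasing sequence of bounded
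intervals $(p/q,p'/q')$. The integer $|pq'-p'q|$ is invariant under $\Gamma$, so it
takes finitely many values. Hence the lengths of these intervals have the form
$c/m$, with $c$ in a finite set and $m$ a positive integer. Such numbers cannot form
an infinite strictly increasing sequence. This proves the claim, and so the table is
contracting.

Let $q\in\hQ$. As long as $q$ is interior to a basic arc $fU^+(\xi)$, replace it by
$(f\xi)^{-1}q$, which lies outside $U^-(\xi)$. By the claim this process stops. The
last point is either an endpoint of a basic arc or a rational point of $Z$, and in
the second case it lies in $D\cup\Lambda\infty$. Now apply
Lemma \ref{lem:klein}(1) and (2).
\end{proof}

\begin{lem}\label{lem:sub}
Consider a contracting table of kind {\rm(I)} over $K$, where
$\infty\notin\Omega(K)$. Let $E\leq K$ separate $K\infty$. Take finitely many
elements $y_t=k_tx_{j(t)}k_t'$ with $k_t,k_t'\in K$, and suppose that the arcs
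\[ U_t^+=k_tU_{j(t)}^+,\qquad U_t^-=(k_t')^{-1}U_{j(t)}^- \]
lie in pairwise distinct $E$-orbits. Then these arcs and the $y_t^{\pm1}$ form a
contracting table over $E$. The group $E'$ that it generates separates $K'\infty$.
\end{lem}

\begin{proof}
The data clearly form a table over $E$. Substituting the expressions for the $y_t$
turns a reduced word over $E$ into a reduced word over $K$ with the same arcs. So
the new table is contracting.

Let $q=w\infty$, where $w=k_0x\cdots$ is a reduced word over $K$ with $n$ letters.
We show that $q\in\Omega(E')\cup E'\infty$ by induction on $n$. If $n=0$, then
$q\in\Omega(E)\cup E\infty$ by hypothesis. If $n\geq1$, then
$q\in k_0U^+(x)\subset\Omega(E)$. So if $q$ lies in no basic arc of the new table,
we are done by Lemma \ref{lem:klein}(1).

Otherwise $n\geq1$ and $k_0U^+(x)=eU^+(y)$ for some $e\in E$ and some new letter
$y$. Then $y=kxk'$ with $k,k'\in K$ and $ek=k_0$. Thus $(ey)^{-1}w$ has $n-1$
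letters, and the induction hypothesis applies.
\end{proof}

\section{Isolated and Dehornoy-like orderings on a group containing $L$}

Fix $(L,<_L)$. We may assume that $L$ is non-trivial.

\subsection{Configurations}

Put
\[ \sigma(t)=-1/t,\qquad \tau(t)=t+1,\qquad \beta=\tau^5,\qquad \alpha(t)=5t+2 .\]

\begin{defn}
A \emph{configuration} $\mC$ consists of a countable group $K\leq\Homeo$, subgroups
$\Lambda_1,\Lambda_2\leq\Gamma$, and maps $\varphi_1,\varphi_2\in\Homeo$ fixing
$\infty$. Writing $\rho_i(\gamma)=\varphi_i\gamma\varphi_i^{-1}$ and
$E_i=\rho_i(\Lambda_i)$, we require:
\begin{enumerate}
\item[(C1)] $K$ is discontinuous, and the stabilizer of $\infty$ in $K$ is
$\langle\beta\rangle$;
\item[(C2)] $\beta\in E_i\leq K$;
\item[(C3)] $E_i$ separates $K\infty$, and $\Lambda_i$ separates $\hQ$.
\end{enumerate}
A configuration $\mC'$ \emph{extends} $\mC$ if $K\leq K'$,
$\Lambda_i\leq\Lambda_i'$, and $\rho_i'=\rho_i$ on $\Lambda_i$. It is
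\emph{$\varepsilon$-close} to $\mC$ if each $\varphi_i'$ is uniformly
$\varepsilon$-close to $\varphi_i$.
\end{defn}

We first build an initial configuration $\mC_0$. The Fuchsian group
$E_0=\langle\sigma,\beta\rangle$ has the Ford domain
\[ \{\zeta : 0\leq\operatorname{Re}\zeta\leq5,\ |\zeta|\geq1,\ |\zeta-5|\geq1\}, \]
whose free side is $[1,4]$. So $E_0$ is discontinuous and
$[1,4]\subset\Omega(E_0)$. Moreover, $E_0$ separates $\hQ$. Indeed, a power of
$\beta$ moves any rational number into $(-1,4]$, and $\sigma$ lowers the
denominator of a rational number in $(-1,1)$. Repeating this, we reach $[1,4]$ or
$\infty$.

Apply Lemma \ref{lem:exist}(2) to $E_0$ and $U=[2,3]$, and let $K_0=E_0*L$ be the
resulting group. By Lemma \ref{lem:klein}, $K_0$ satisfies (C1) and $E_0$ separates
$K_0\infty$. The map $\alpha$ preserves $\hQ$, and
\[ \alpha^{-1}\beta\alpha=\tau,\qquad
(\alpha^{-1}\sigma\alpha)(t)=\frac{-2t-1}{5t+2}. \]
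Hence $\alpha^{-1}E_0\alpha\leq\Gamma$. So we may define $\mC_0$ by
\[ K=K_0,\qquad (\Lambda_1,\varphi_1)=(\alpha^{-1}E_0\alpha,\alpha),\qquad
(\Lambda_2,\varphi_2)=(E_0,\mathrm{id}). \]
From now on every configuration extends $\mC_0$, and therefore satisfies
\begin{equation}\label{eq:init}
\rho_1(\tau)=\beta=\rho_2(\tau)^5,\qquad
\rho_1(\alpha^{-1}\sigma\alpha)=\sigma=\rho_2(\sigma).
\end{equation}

Let $\Gamma_1,\Gamma_2$ be two copies of $\Gamma$. To a configuration we associate
the amalgam
\[ \mG(\mC)=\Gamma_1*_{\Lambda_1=E_1}K*_{E_2=\Lambda_2}\Gamma_2, \]
which acts on $S^1$ through $\rho_1$, $K$ and $\rho_2$. An extension gives a natural
homomorphism $\mG(\mC)\to\mG(\mC')$. Every element of $\mG(\mC)$ can be written as
\begin{equation}\label{eq:word}
k_n\gamma_n\cdots k_1\gamma_1k_0,\qquad k_j\in K,\quad\gamma_j\in\Gamma_{i_j}.
\end{equation}
If $n$ is minimal, the expression is \emph{normal}. This means that
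$\gamma_j\notin\Lambda_{i_j}$ for all $j$, and that $k_j\notin E_{i_j}$ whenever
$i_j=i_{j+1}$. The \emph{trajectory} of a point $p_0$ under \eqref{eq:word} is given
by $p_j=\rho_{i_j}(\gamma_j)k_{j-1}p_{j-1}$.

\subsection{Two ways to extend a configuration}

The first way changes only the maps $\varphi_i$. Let $h\in\Homeo$ be supported in a
family of arcs that is independent for $E_i$. Define $\hat h$ to be $ehe^{-1}$ on
the $e$-translates of these arcs, for $e\in E_i$, and the identity elsewhere. Then
$\hat h$ is a homeomorphism that commutes with $E_i$ and fixes $\infty$. Replacing
$\varphi_i$ by $\hat h\varphi_i$ gives an extension, which we call a
\emph{perturbation}. By Lemma \ref{lem:small}, a perturbation near a point
$p\in\Omega(E_i)$ can be made arbitrarily small. It can also be made to leave
$\varphi_i^{-1}$ unchanged on any given finite set disjoint from $E_ip$.

\begin{lem}\label{lem:traj}
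Let \eqref{eq:word} be normal, with $n\geq1$. Assume one of the following.
\begin{enumerate}
\item[(a)] $X$ is a finite set and $p_0\in\Omega(K)\setminus KX$.
\item[(b)] $X=\emptyset$, $p_0=\infty$, and either $k_0\notin E_{i_1}$, or $k_0=1$
and $\gamma_1\notin\Lambda_{i_1}\langle\tau\rangle$.
\end{enumerate}
After arbitrarily small perturbations that do not change $\varphi_1^{-1}$ and
$\varphi_2^{-1}$ on $X$, the points $p_0,\dots,p_n$ lie in distinct $K$-orbits and
$p_1,\dots,p_n\in\Omega(K)\setminus KX$.
\end{lem}

\begin{proof}
Suppose that $p_0,\dots,p_{j-1}$ are as required. Put $i=i_j$,
$\gamma=\gamma_j$, $u=k_{j-1}p_{j-1}$, and
\[ X'=X\cup\{k_{l-1}p_{l-1},\ p_l : 1\leq l<j,\ i_l=i\}. \]
A perturbation of $\varphi_i$ that leaves $\varphi_i^{-1}$ unchanged on $X'$ does not
move $p_0,\dots,p_{j-1}$. We first arrange that
\begin{equation}\label{eq:free}
p_j\in\Omega(E_i)\setminus E_i(X'\cup\{u\}).
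\end{equation}

Suppose that $j=1$ and $k_0=1$ in case (b). Then $X'=\emptyset$, $u=\infty$ and
$\gamma\infty\notin\Lambda_i\infty$. So \eqref{eq:free} already holds by (C3).

In every other situation $u\in\Omega(E_i)\setminus E_iX'$. For $j=1$ in case (b)
this follows from (C1)--(C3), since $k_0\notin E_i$. In the remaining cases
$u\in\Omega(K)$, and the only point of $X'$ that can lie in $Ku$ is $p_{j-1}$. This
occurs only when $i_{j-1}=i$. But then $k_{j-1}\notin E_i$, so $u\notin E_ip_{j-1}$
because $K$ acts freely on $\Omega(K)$.

The points $v$ with $\gamma v\in\Omega(\Lambda_i)$ form a dense open set. Only
countably many $v$ satisfy
$\gamma v\in\Lambda_iv\cup\Lambda_i\varphi_i^{-1}(X')$, because $f^{-1}\gamma$ is a
non-trivial M\"obius map for each $f\in\Lambda_i$. Choose $v$ in the dense open set,
outside the countable set, and close to $\varphi_i^{-1}(u)$. Perturb near $u$ so
that $\varphi_i(v)=u$. Now $p_j=\varphi_i(\gamma v)$, and \eqref{eq:free} holds.

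By \eqref{eq:free} we can perturb near $p_j$ without changing $\varphi_i^{-1}$ on
$X'\cup\{u\}$. This moves $p_j$ to any nearby point that we wish. We move it into
$\Omega(K)$ and off the countable set $K(X\cup\{p_0,\dots,p_{j-1}\})$.
\end{proof}

The second way adds generators and relations. We say that $\xi\in\Gamma$ has
\emph{type $(u^-,u^+,\delta)$} if it maps the complement of the
$\delta$-neighborhood of $u^-$ into the $\delta$-neighborhood of $u^+$. We shall use
the following fact.
\begin{itemize}
\item[$(*)$] Every coset $\gamma N$ of a non-trivial normal subgroup $N$ of $\Gamma$
contains non-trivial elements of every type.
\end{itemize}
Indeed, the limit set of $N$ is $S^1$, so the pairs of fixed points of its
hyperbolic elements are dense in $S^1\times S^1$ \cite[Chapter 5]{b}. Multiply
$\gamma$ by a high power of such an element, with repelling point near $u^-$ and
attracting point near $\gamma^{-1}u^+$.

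\begin{lem}\label{lem:match}
Let $p_j^\pm$ be finitely many points of $\Omega(K)$ in pairwise distinct
$K$-orbits. For $i=1,2$ let $T_i$ be a finite set of triples $t=(k,j,k')$ with
$k,k'\in K$. Put $q_t^+=kp_j^+$ and $q_t^-=(k')^{-1}p_j^-$. Assume that for each $i$
the points $q_t^\pm$, $t\in T_i$, lie in pairwise distinct $E_i$-orbits.

Then for every $\varepsilon>0$ there is $\delta>0$ with the following property. For
any elements $\xi_{i,t}\in\Gamma$ of type
$(\varphi_i^{-1}q_t^-,\varphi_i^{-1}q_t^+,\delta)$, there is an $\varepsilon$-close
extension $\mC'$ such that:
\begin{enumerate}
\item $K'$ is the free product of $K$ and a free group with basis $(x_j)$;
\item $x_j\infty$ is within $\varepsilon$ of $p_j^+$;
\item $\xi_{i,t}\in\Lambda_i'$ and $\rho_i'(\xi_{i,t})=kx_jk'$ for
$t=(k,j,k')\in T_i$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose closed arcs $W_j^\pm$ around the $p_j^\pm$ that are independent for $K$ and
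whose translates are all shorter than $\varepsilon$. Choose closed arcs
$U_j^\pm\subset\inte W_j^\pm$. Lemma \ref{lem:exist}(1) gives a contracting table
with these arcs and letters $x_j^{\pm1}$. Let $K'$ be the group that it generates.
By Lemma \ref{lem:klein}, $K'$ satisfies (C1), (1) and (2).

Fix $i$. For $t=(k,j,k')\in T_i$ put $W_t^+=kW_j^+$ and $W_t^-=(k')^{-1}W_j^-$, and
define $U_t^\pm$ in the same way. The arcs $W_t^\pm$ are independent for $E_i$. By
Lemma \ref{lem:sub}, the $U_t^\pm$ and the elements $kx_jk'$ give a contracting
table over $E_i$. It generates a group $E_i'$ that separates $K'\infty$.

Choose a closed arc $V_t^-\subset\inte\varphi_i^{-1}W_t^-$ that has rational
endpoints and contains $\varphi_i^{-1}q_t^-$ in its interior. If $\delta$ is small
enough, then
\[ V_t^+:=\xi_{i,t}(S^1\setminus\inte V_t^-)\subset\inte\varphi_i^{-1}W_t^+ \]
for every $\xi_{i,t}$ of the stated type. By Lemma \ref{lem:fuchs}, the $V_t^\pm$ and
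the $\xi_{i,t}$ give a contracting table over $\Lambda_i$. It generates a group
$\Lambda_i'$ that separates $\hQ$.

Perturb $\varphi_i$ in the arcs $W_t^\pm$ so that it maps $V_t^\pm$ onto $U_t^\pm$,
and then apply Lemma \ref{lem:conj}. We obtain a map $\varphi_i'$ that satisfies (3),
conjugates $\Lambda_i'$ to $E_i'$, and induces $\rho_i$ on $\Lambda_i$. The map
$\varphi_i'\varphi_i^{-1}$ preserves each $E_i$-translate of each $W_t^\pm$ and is the
identity elsewhere. So it fixes $\infty$ and is $\varepsilon$-close to the identity.
\end{proof}

\subsection{Construction of the group}

\begin{lem}\label{lem:tasks}
Let $\mC$ be a configuration. Each of the following can be achieved in an
arbitrarily close extension $\mC'$.
\begin{enumerate}
\item[(R1)] Given $k\in K$ and an open arc $J$: some $x\in E_1'$ satisfies
$k^{-1}x\in E_2'$ and $x\infty\in J$.
\item[(R2)] Given $w\in\mG(\mC)$: in $\mG(\mC')$, either $w$ is a power of
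$\tau\in\Gamma_2$, or $w$ does not fix $\infty$.
\item[(R3)] Given $w\in\mG(\mC)\setminus\{1\}$: the normal closure of $w$ in
$\mG(\mC')$ contains a non-trivial element of $\Gamma_1$.
\item[(R4)] Given $\gamma\in\Gamma_1\setminus\{1\}$: the normal closure of $\gamma$
in $\mG(\mC')$ contains $\tau\in\Gamma_2$.
\end{enumerate}
\end{lem}

\begin{proof}
(R1) Use Lemma \ref{lem:match} with one pair of points, where $p_1^+\in J$, and with
$T_1=\{(1,1,1)\}$ and $T_2=\{(k^{-1},1,1)\}$. Take $x=x_1$.

(R2) Write $\tau_i$ for $\tau\in\Gamma_i$. In $\mG(\mC)$ we have
$\tau_1=\beta=\tau_2^5$. As $\tau_2$ fixes $\infty$, we may replace $w$ by any element
of $w\langle\tau_2\rangle$. Choose this element and its expression \eqref{eq:word} so
that $n$ is minimal. If $n=0$, then (C1) gives the result.

Let $n\geq1$. If $k_0\in E_{i_1}$, absorb it into $\gamma_1$, so that $k_0=1$. In that
case $\gamma_1\notin\Lambda_{i_1}\langle\tau\rangle$ by minimality. So
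Lemma \ref{lem:traj}(b) applies. After perturbing, $w\infty=k_np_n$ lies in
$\Omega(K)$, which does not contain $\infty$.

(R3) Write $w$ as a normal expression \eqref{eq:word}. After small perturbations
there are two trajectories $(p_j^-)$ and $(p_j^+)$ whose $2n+2$ points lie in
$\Omega(K)$ and in distinct $K$-orbits. This is clear for $n=0$. For $n\geq1$, apply
Lemma \ref{lem:traj}(a) twice, the second time with
$X=\{p_j^-,\,k_jp_j^- : 0\leq j\leq n\}$.

For $1\leq j\leq n$, put the two triples
\[ (k_{j-1},\,j-1,\,k_{j-1}^{-1})\qquad\text{and}\qquad(1,j,1) \]
into $T_{i_j}$. The orbit condition of Lemma \ref{lem:match} holds because the
expression is normal. Then add $(1,0,1)$ and $(k_n,n,k_n^{-1})$ to $T_1$, one after
the other, omitting either of them if it would violate the orbit condition. A triple
$(k,j,k^{-1})$ is omitted only when $T_1$ already contains a triple $(l,j,l^{-1})$
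with $k\in E_1l$. So in all cases the extension will satisfy
\[ x_0\in E_1',\qquad k_nx_nk_n^{-1}\in E_1'. \]

To the two triples belonging to $j$ assign elements $\xi_j$ and
$\gamma_j\xi_j\gamma_j^{-1}$. Both have the required types when $\xi_j$ has the first
type with a small enough $\delta$, since
\[ \gamma_j\varphi_{i_j}^{-1}(k_{j-1}p_{j-1}^\pm)=\varphi_{i_j}^{-1}(p_j^\pm). \]
To the added triples assign any elements of the required types.

In $\mG(\mC')$ we now have $\gamma_jk_{j-1}x_{j-1}k_{j-1}^{-1}\gamma_j^{-1}=x_j$ for
each $j$. Hence
\[ wx_0w^{-1}x_0^{-1}=k_nx_nk_n^{-1}x_0^{-1}\in E_1'. \]
This element is non-trivial in the free product $K'$, because either $n\geq1$, or
$n=0$ and $k_0\neq1$.

(R4) Use Lemma \ref{lem:match} with two pairs of points and
$T_1=T_2=\{(1,1,1),(1,2,1)\}$. By $(*)$ we can choose the elements as follows. Take
both elements for $T_1$ in the normal closure of $\gamma$ in $\Gamma$. For $T_2$ take
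first any $\zeta_1\neq1$, and then $\zeta_2\in\tau N$, where $N$ is the normal closure
of $\zeta_1$ in $\Gamma$. In $\mG(\mC')$, a normal subgroup containing $\gamma$
contains $x_1=\zeta_1$ and $x_2=\zeta_2$. Hence it contains $N\leq\Gamma_2$, and so it
contains $\tau\in\Gamma_2$.
\end{proof}

\begin{prop}\label{prop:limit}
There are $\varphi_1,\varphi_2\in\Homeo$ fixing $\infty$ and a group $K\geq K_0$ such
that, with $\rho_i(\gamma)=\varphi_i\gamma\varphi_i^{-1}$, $\Delta_i=\rho_i(\Gamma)$
and $\bG=\langle K,\Delta_1,\Delta_2\rangle$, the relations \eqref{eq:init} hold and:
\begin{enumerate}
\item $\Delta_1\infty\cap k\Delta_2\infty$ is dense in $S^1$ for every $k\in K$;
\item the stabilizer of $\infty$ in $\bG$ is generated by $\rho_2(\tau)$;
\item $\bG$ is simple.
\end{enumerate}
\end{prop}

\begin{proof}
We construct successive extensions $\mC_0,\mC_1,\dots$. Each $\mC_m$ gives countably
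many tasks (R1)--(R4), where $J$ ranges over a countable basis of arcs. By a diagonal
enumeration we carry out each task at some later stage. If the element $w$ of a task
(R3) has become trivial by then, we skip that task.

The group $\Homeo$ is completely metrizable. At each stage choose a closed ball in
$\Homeo^2$ centered at the current pair $(\varphi_1,\varphi_2)$, contained in the
interior of the previous ball, with radii tending to zero. This is possible because
the extensions can be taken arbitrarily close. When a task (R2) ends with
$w\infty\neq\infty$, take the ball so small that this inequality holds throughout it.

Let $(\varphi_1,\varphi_2)$ be the limit, and let $K$ be the union of the groups $K$
of all the stages. The limit $\rho_i$ agrees with the $\rho_i$ of each stage on the
group $\Lambda_i$ of that stage. So \eqref{eq:init} holds, and we have compatible
homomorphisms $\mG(\mC_m)\to\bG$ whose images exhaust $\bG$. Now (1) follows from
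(R1), and (2) follows from (R2).

By (R1) we also have $K\subset\Delta_1\Delta_2$, so
$\bG=\langle\Delta_1,\Delta_2\rangle$. A non-trivial normal subgroup of $\bG$ meets
$\Delta_1$ non-trivially by (R3). It therefore contains $\rho_2(\tau)$ by (R4), and
$\rho_1(\tau)$ by \eqref{eq:init}. Since $\tau$ normally generates $\Gamma$, the
subgroup contains both $\Delta_1$ and $\Delta_2$. This proves (3).
\end{proof}

\subsection{Construction of the orderings}

Let $\R\to S^1$ be the orientation-preserving universal cover. Let $z$ be the
positive generator of its deck group, and let $o$ be a lift of $\infty$. We define $G$
to be the group of all lifts of elements of $\bG$. Thus $z$ is central in $G$ and
$G/\langle z\rangle=\bG$.

Let $\widetilde\Gamma$ be the group of lifts of elements of $\Gamma$. Let
$\tilde\tau$ and $\tilde\varphi_i$ be the lifts of $\tau$ and $\varphi_i$ that fix
$o$. Conjugation by $\tilde\varphi_i$ gives homomorphisms
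$\tilde\rho_i:\widetilde\Gamma\to G$, and both fix $z$.

The element $\kappa=\sigma\tau^{-1}$ permutes $\infty,0,1$ cyclically. Let
$\tilde\kappa$ be the lift that takes $o$ to the first lift of $0$ after $o$. Then
$\tilde\kappa^3=z=(\tilde\kappa\tilde\tau)^2$, whence
\begin{equation}\label{eq:braid}
\tilde\kappa=\tilde\tau^{-1}\tilde\kappa^2\tilde\tau^{-1}.
\end{equation}
Put
\[ a=\tilde\rho_1(\tilde\kappa),\qquad b=\tilde\rho_2(\tilde\tau)^{-1}. \]
By \eqref{eq:init} we have $\tilde\rho_1(\tilde\tau)=b^{-5}$, so
\begin{equation}\label{eq:rel}
a=b^5a^2b^5 .
\end{equation}
By Proposition \ref{prop:limit}(2), the stabilizer of $o$ in $G$ is
$\langle b\rangle$.

A \emph{tile} is an interval $g[o,ao]$ with $g\in G$. We write $p\prec q$ if $p<q$ and
$[p,q]$ is a concatenation of finitely many tiles. This relation is transitive and
$G$-invariant.

\begin{lem}\label{lem:tile}
If $p,q\in Go$ and $p<q$, then $p\prec q$.
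\end{lem}

\begin{proof}
A \emph{Farey interval} is a $\widetilde\Gamma$-translate of $[o,\tilde\kappa o]$, that
is, a lift of one of the two arcs joining a pair of Farey neighbors. The interval
between any two lifts of rational points is a finite concatenation of Farey
intervals. To see this, use the Farey sequence of a large enough order, after
cutting at the lifts of $\infty$ and passing from $\infty$ directly to suitable
integers.

Call the preimage in $\R$ of a set $g\Delta_i\infty$, with $g\in\bG$, a \emph{sheet}
of kind $i$. We claim that $p\prec q$ whenever $p<q$ lie in one sheet. By invariance
we may take $g=1$. For $i=1$ the claim holds because $\tilde\varphi_1$ maps Farey
intervals to tiles. For $i=2$, the map $\tilde\varphi_2$ takes Farey intervals to
$G$-translates of $[o,\tilde\varphi_2\tilde\kappa o]$. The right endpoint of this
interval projects to $\rho_2(\sigma)\infty$, which lies in $\Delta_1\infty$ by
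\eqref{eq:init}. So both endpoints lie in one sheet of the first kind, and the claim
follows from the case $i=1$.

Join two sheets by an edge if their intersection is dense in $\R$. The group $\bG$
acts on the resulting graph. By Proposition \ref{prop:limit}(1), the sheet over
$\Delta_1\infty$ is joined to the sheet over $k\Delta_2\infty$ for each $k\in K$,
including $k=1$. So the connected component containing these sheets is preserved by
$\Delta_1$, $\Delta_2$ and $K$, and hence by $\bG$. Therefore the graph is connected.

Now take a path of sheets $\Sigma_0,\dots,\Sigma_n$ with $p\in\Sigma_0$ and
$q\in\Sigma_n$. By density there are points $r_j\in\Sigma_{j-1}\cap\Sigma_j$ with
$p<r_1<\dots<r_n<q$. Consecutive points lie in a common sheet, so
$p\prec r_1\prec\dots\prec r_n\prec q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $s_1=ab$ and $s_2=b^{-1}$, and let $Q$ be as in Section 2. We claim that
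\begin{equation}\label{eq:Q}
Q=\{g\in G : go>o\}.
\end{equation}
The inclusion $\subset$ holds because $bo=o<ao$. Conversely, suppose that $go>o$. By
Lemma \ref{lem:tile}, $[o,go]$ is a concatenation of tiles $g_j[o,ao]$ for
$1\leq j\leq n$. The elements
\[ g_1,\qquad (g_ja)^{-1}g_{j+1}\quad(1\leq j<n),\qquad (g_na)^{-1}g \]
all fix $o$, so they are powers of $b$. Multiplying out gives $g\in Q$.

By \eqref{eq:Q}, the set $\mS=\{s_1,s_2\}$ generates $G$ and \eqref{eq:D} holds. So
$\mS$ defines a Dehornoy-like ordering. By \eqref{eq:rel},
\[ a^{-1}b^{-5}a=ab^5,\qquad ab^{-5}a^{-1}=b^5a. \]
The group $G$ is not cyclic, so Proposition \ref{prop:F} gives (1) and (2).

For (3), lift each element of $L\leq K_0$ to the homeomorphism of $\R$ that fixes the
lifts of $\omega$. This embeds $L$ in $G$. Since $\infty\notin U=[2,3]$,
Lemma \ref{lem:exist}(2) shows that $1<_Ll$ implies $lo>o$. Thus the positive cone of
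$<_L$ lies in $Q$, and $Q$ lies in the positive cones of both $<_D$ and $<_A$.

It remains to prove (4). As $\bG$ is simple and non-abelian, the center of $G$ is
$\langle z\rangle$, and the abelianization of $G$ is generated by the class $[z]$. In
the abelianization of $\widetilde\Gamma$, relation \eqref{eq:braid} gives
$[\tilde\kappa]=2[\tilde\tau]$, and hence $[z]=6[\tilde\tau]$. Let $t$ be the class of
$b^{-1}$ in the abelianization of $G$. Applying $\tilde\rho_2$ and $\tilde\rho_1$, we
get $[z]=6t$ and $[z]=30t$, so $24t=0$. On the other hand, $t=m[z]=6mt$ for some
$m\in\Z$. Therefore $t=(6m)^3t=0$, and $G$ is perfect.

Finally, let $N$ be a non-central normal subgroup of $G$. It maps onto $\bG$, so $G/N$
is cyclic. Since $G$ is perfect, $N=G$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:many}]
There are continuum many isomorphism types of finitely generated left-orderable
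groups \cite{hl}, and each embeds in a group given by Theorem \ref{thm:main}. A
countable group has only countably many finitely generated subgroups, so continuum
many isomorphism types of $G$ are needed. Only countably many of them are
recursively presented.
\end{proof}

\begin{rem}
By \eqref{eq:rel}, all our groups are quotients of the single one-relator group
$\langle a,b\mid a=b^5a^2b^5\rangle$. By Theorem \ref{thm:main}(4) they have no
non-trivial finite quotients and are not locally indicable.
\end{rem}

\begin{rem}\label{rem:fp}
One cannot require $G$ to be finitely presented in Theorem \ref{thm:main}. If a
recursively presented group has a finitely generated cone, then the sign of a word
can be decided by searching for an equality with a positive, negative or empty word.
So the ordering of every finitely generated subgroup is computable. This fails, for
example, for all but countably many orderings of $\Z^2$.
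\end{rem}

\begin{ques}\label{q}
Our construction always produces a central element and uses infinitely many
relations, so it leaves two questions open.
\begin{enumerate}
\item Does every countable left-ordered group embed in a \emph{simple} group with a
finitely generated positive cone?
\item Is the obstruction in Remark \ref{rem:fp} the only one? That is, does every
finitely generated group with a computable left ordering embed, preserving the order,
in a finitely presented group with a finitely generated positive cone?
\end{enumerate}
\end{ques}

\end{document}
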